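\documentclass[11pt]{article}
\renewcommand{\baselinestretch}{1.2}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{rems}{Remarks}
\newenvironment{remarks}{\begin{rems}\begin{enumerate}}{\end{enumerate}\end{rems}}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newcommand{\Mcb}{\mathit{Mcb}}
\newcommand{\MA}{\mathit{MA}}
\newcommand{\VN}{\mathit{VN}}
\title{Norm one idempotent multipliers of the Fourier algebra \\
without complete boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $A(G)$ be the Fourier algebra of a locally compact group $G$. Forrest and Runde, and independently Stan, proved that the idempotent completely bounded multipliers of $A(G)$ of norm one are the indicator functions of the open cosets. We derive this from two elementary estimates for a single operator on $L^2(G)$, using neither Gilbert's representation theorem nor Schur multipliers. The argument does not involve complete boundedness, so the theorem holds for all multipliers of $A(G)$. This settles a question of Forrest and Runde.
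\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact group, and let $A(G)$ and $B(G)$ be P.\ Eymard's Fourier and Fourier--Stieltjes algebras (\cite{Eym}). A function $\phi$ on $G$ is a \emph{multiplier} of $A(G)$ if $M_\phi f := \phi f$ defines an operator on $A(G)$; this operator is then automatically bounded. The multipliers form a Banach algebra $\MA(G)$ with norm $\| \phi \|_M := \| M_\phi \|$. Those for which $M_\phi$ is completely bounded form a Banach algebra $M_{cb}A(G)$ with norm $\| \phi \|_{\Mcb} := \| M_\phi \|_{cb} = \| M_\phi^\ast \|_{cb}$.

M.\ Ilie and N.\ Spronk showed that an indicator function $\chi_E$ has norm one in $B(G)$ exactly when $E$ is a coset of an open subgroup (\cite[Theorem 2.1]{IS}). B.\ E.\ Forrest and V.\ Runde (\cite[Theorem 1.1]{FR}) and A.-M.\ Stan (\cite{Sta}) extended this to $M_{cb}A(G)$. Two routes to their theorem are in the literature. The proof in \cite{FR} rests on J.\ Gilbert's theorem, which factors $\chi_E(xy^{-1})$ through a Hilbert space with optimal bounds, and then exploits equality in the Cauchy--Schwarz inequality. The other route, taken in \cite{Sta} and refined by J.\ Mudge and H.\ L.\ Pham in \cite{MP}, passes to Schur multipliers by means of the Bo\.zejko--Fendler theorem (\cite{BF}) and excludes small submatrices. In its shortest form, it uses L.\ Livshits' result that $\left[ \begin{smallmatrix} 1 & 1 \\ 1 & 0 \end{smallmatrix} \right]$ has Schur multiplier norm $\frac{2}{\sqrt{3}}$ (\cite{Liv}; see also \cite[Proposition 1.1]{GH}).

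Both routes begin by trading the $cb$-multiplier norm for another description of it, and neither applies to $\MA(G)$. In the remark following \cite[Theorem 1.1]{FR}, it is left open whether, for the free group $\mathbb{F}_2$, an idempotent in $\MA(\mathbb{F}_2) \setminus M_{cb}A(\mathbb{F}_2)$ can have multiplier norm one.

The proof in this note needs no such description. Given $x,y,z \in E$, we normalize the sum of the three corresponding translation operators to an operator $a$ of norm one, and we apply $M_{\chi_E}^\ast$ to $aa^\ast a$. A contraction that fixes $a$ cannot lower the norm of $aa^\ast a$, whereas deleting a term from a sum of translations always lowers its norm. So the term belonging to $xy^{-1}z$ is not deleted, and $E$ is a coset. The only tools are the duality between $A(G)$ and the group von Neumann algebra and the functional calculus for one cubic polynomial. As only $\| \chi_E \|_M$ enters, we obtain the theorem for $\MA(G)$, which is new to the best of our knowledge.

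Each of the two estimates has a well-known ancestor. By work of W.\ Kaup (\cite{Kau}) and of Y.\ Friedman and B.\ Russo (\cite{FrR}), the range of a contractive projection $P$ on a $C^\ast$-algebra is a $JB^\ast$-triple, which entails $\| P(aa^\ast a) \| = \| a \|^3$ for $a$ in the range. We do not use their theorem: the inequality we need follows at once from a look at $\frac{1}{2}(3a - aa^\ast a)$, the Newton--Schulz polynomial of numerical linear algebra. The second estimate is a form of the strict monotonicity familiar from Perron--Frobenius theory.

\section{The norm one idempotents of $\MA(G)$}

Let $\lambda$ be the left regular representation of $G$ on $L^2(G)$, so that $(\lambda(x)\xi)(s) = \xi(x^{-1}s)$, and let $\VN(G)$ be the von Neumann algebra it generates. We use three basic facts.
\begin{enumerate}[\rm (a)]
\item The functions in $A(G)$ are continuous, and $A(G)^\ast = \VN(G)$ isometrically, with $\lambda(x)$ acting as evaluation at $x$ (\cite{Eym}). In particular, $M_\phi^\ast \lambda(x) = \phi(x) \lambda(x)$ for $\phi \in \MA(G)$ and $x \in G$.
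\item A coefficient function $\langle \pi(\cdot) \xi, \eta \rangle$ of a continuous unitary representation $\pi$ of $G$ lies in $B(G)$ and has norm at most $\| \xi \| \| \eta \|$ (\cite{Eym}).
\item The inclusions $B(G) \subset M_{cb}A(G) \subset \MA(G)$ are contractive (\cite[Corollary 1.8]{dCH} for the first; the second holds by definition).
\end{enumerate}
Facts (b) and (c) serve only for the easy implications, as they do in \cite{FR}.

The equivalence of (i), (ii), and (iv) below is \cite[Theorem 1.1]{FR}.

\begin{theorem} \label{main}
For a subset $E$ of a locally compact group $G$, these conditions are equivalent:
\begin{items}
\item $\chi_E$ is an element of norm one of $B(G)$;
\item $\chi_E$ is an element of norm one of $M_{cb}A(G)$;
\item $\chi_E$ is an element of norm one of $\MA(G)$;
\item $E = gH$ for some $g \in G$ and some open subgroup $H$ of $G$.
\end{items}
\end{theorem}

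\begin{proof}
A non-zero idempotent in a Banach algebra has norm at least one. Thus (i) $\Longrightarrow$ (ii) $\Longrightarrow$ (iii) follows from (c). Likewise, (iv) $\Longrightarrow$ (i) follows from (b), because $\chi_{gH} = \langle \pi(\cdot) \delta_H, \delta_{gH} \rangle$ for the representation $\pi$ of $G$ by translations on $\ell^2(G/H)$, which is continuous as $H$ is open.

(iii) $\Longrightarrow$ (iv): By (a), the contraction $P := M_{\chi_E}^\ast$ on $\VN(G)$ fixes $\lambda(s)$ if $s \in E$ and annihilates it otherwise. Let $x,y,z \in E$, not necessarily distinct, and assume that $w := xy^{-1}z \notin E$. Set
\[
  a := c \, (\lambda(x) + \lambda(y) + \lambda(z)) \qquad\text{and}\qquad b := aa^\ast a,
\]
where $c > 0$ is chosen such that $\| a \| = 1$. Then $Pa = a$ and $\| b \| \leq 1$.

Since $t(3-t)^2 = 4 - (1-t)^2(4-t) \leq 4$ on $[0,1]$, we have $\| 3a - b \|^2 = \| a^\ast a (3 - a^\ast a)^2 \| \leq 4$. Therefore
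\begin{equation} \label{lower}
  3 = \| P(3a-b) + Pb \| \leq 2 \| P \| + \| Pb \|.
\end{equation}

On the other hand, $b$ is a sum of $27$ terms of the form $c^3 \lambda(s)$. The map $P$ deletes some of them, including $c^3 \lambda(w)$, and keeps the rest. For each unit vector $\xi \in L^2(G)$, we thus have
\[
  |(Pb)\xi| + c^3 \lambda(w) |\xi| \leq b |\xi| \qquad \text{almost everywhere}.
\]
Squaring, dropping the non-negative mixed term, and integrating, we get $\| (Pb)\xi \|^2 + c^6 \leq 1$, so that
\begin{equation} \label{upper}
  \| Pb \| \leq \sqrt{1 - c^6} < 1.
\end{equation}
As $\| P \| = 1$, this contradicts (\ref{lower}). Hence $EE^{-1}E \subset E$.

What remains is the classical criterion for cosets. Since $\chi_E \neq 0$, we can pick $g \in E$. The set $H := g^{-1}E$ satisfies $H^{-1}H = g^{-1}(gE^{-1}E) \subset H$, so it is a subgroup. Finally, choose $f \in A(G)$ with $f(g) \neq 0$. The continuous function $\chi_E f$ does not vanish near $g$, so $H$ has an interior point and is therefore open.
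\end{proof}

\begin{remarks}
\item By (iii) $\Longrightarrow$ (ii), the question from \cite{FR} has a negative answer: for every locally compact group $G$, each idempotent in $\MA(G) \setminus M_{cb}A(G)$ has multiplier norm greater than one.
\item Gilbert's theorem is not hidden in (c). For $\phi = \langle \pi(\cdot)\xi, \eta \rangle$, with $\pi$ acting on $\mathfrak{H}$, define $V_\xi \colon L^2(G) \to L^2(G,\mathfrak{H})$ by $(V_\xi \zeta)(s) := \zeta(s) \pi(s^{-1}) \xi$, and $V_\eta$ likewise. The normal map $T \mapsto V_\eta^\ast (T \otimes 1) V_\xi$ sends $\lambda(x)$ to $\phi(x)\lambda(x)$. It thus agrees with $M_\phi^\ast$ on $\VN(G)$, whence $\| \phi \|_{\Mcb} \leq \| \xi \| \| \eta \|$.
\end{remarks}

\section{Idempotents with norm close to one}

The applications in \cite{FR} use a variant of the theorem in which the condition $\| \chi_E \|_{\Mcb} = 1$ is weakened to $\| \chi_E \|_{\Mcb} < \frac{2}{\sqrt{3}}$ (\cite[Corollary 1.2]{FR}, \cite{Sta}). The estimates (\ref{lower}) and (\ref{upper}) yield a statement of this kind for the multiplier norm, with a smaller constant. For completeness, we also recover the constant $\frac{2}{\sqrt{3}}$. The idea for that part is not new: it is Livshits' $2 \times 2$ obstruction, which we place directly in $M_2(\VN(G))$ so that no passage to Schur multipliers or to discrete groups is required.

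\begin{proposition} \label{gap}
For a non-empty subset $E$ of a locally compact group $G$, each of the following is equivalent to the conditions of Theorem \ref{main}:
\begin{items}
\item $\chi_E \in \MA(G)$ and $\| \chi_E \|_M < 1 + \frac{1}{2916}$;
\item $\chi_E \in M_{cb}A(G)$ and $\| \chi_E \|_{\Mcb} < \frac{2}{\sqrt{3}}$.
\end{items}
\end{proposition}

\begin{proof}
The conditions of Theorem \ref{main} plainly imply (i) and (ii). Conversely, suppose that $\chi_E \in \MA(G)$ and that $E$ is not a coset of an open subgroup. By the last paragraph of the proof of Theorem \ref{main}, there are $x,y,z \in E$ with $w := xy^{-1}z \notin E$. We keep the notation of that proof and show that (i) and (ii) both fail.

The estimates (\ref{lower}) and (\ref{upper}) were obtained without using the value of $\| P \|$. Since $c \geq \frac{1}{3}$, they give
\[
  \| \chi_E \|_M = \| P \| \geq \frac{3 - \sqrt{1-c^6}}{2} \geq 1 + \frac{c^6}{4} \geq 1 + \frac{1}{2916}.
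\]

Next, consider
\[
  \begin{bmatrix} \lambda(y) & \sqrt{2}\,\lambda(z) \\ \sqrt{2}\,\lambda(x) & -\lambda(w) \end{bmatrix}
  =
  \begin{bmatrix} 1 & 0 \\ 0 & \lambda(xy^{-1}) \end{bmatrix}
  \begin{bmatrix} 1 & \sqrt{2} \\ \sqrt{2} & -1 \end{bmatrix}
  \begin{bmatrix} \lambda(y) & 0 \\ 0 & \lambda(z) \end{bmatrix}.
\]
The outer factors are unitary, and the self-adjoint middle factor has eigenvalues $\pm\sqrt{3}$. Applying $P$ entrywise to the left hand side amounts to replacing the entry $-1$ of the middle factor by $0$, after which its eigenvalues are $2$ and $-1$. Hence $\| P \|_{cb} \geq \frac{2}{\sqrt{3}}$.
\end{proof}

\begin{remark}
The best constant in (ii) is $\frac{1+\sqrt{2}}{2}$ (\cite{MP}). We have made no attempt to optimize the constant in (i). For homomorphisms from Fourier algebras into Fourier--Stieltjes algebras, norm gaps that do not presuppose complete boundedness were obtained by \'E.\ Ricard and J.\ Roydor from an approximate Kadison--Schwarz inequality (\cite{RR}).
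\end{remark}

\renewcommand{\baselinestretch}{1.0}
\begin{thebibliography}{dCH}

\bibitem[BF]{BF} \textsc{M.\ Bo\.zejko} and \textsc{G.\ Fendler}, Herz--Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group. \textit{Boll.\ Un.\ Mat.\ Ital.\ A} (6) \textbf{3} (1984), 297--302.

\bibitem[dCH]{dCH} \textsc{J.\ de Canni\`ere} and \textsc{U.\ Haagerup}, Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups. \textit{Amer.\ J.\ Math.}\ \textbf{107} (1985), 455--500.

\bibitem[Eym]{Eym} \textsc{P.\ Eymard}, L'alg\`ebre de Fourier d'un groupe localement compact. \textit{Bull.\ Soc.\ Math.\ France} \textbf{92} (1964), 181--236.

\bibitem[FR]{FR} \textsc{B.\ E.\ Forrest} and \textsc{V.\ Runde}, Norm one idempotent $cb$-multipliers with applications to the Fourier algebra in the $cb$-multiplier norm. \textit{Canad.\ Math.\ Bull.}\ \textbf{54} (2011), 654--662; arXiv:0806.4643.

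\bibitem[FrR]{FrR} \textsc{Y.\ Friedman} and \textsc{B.\ Russo}, Solution of the contractive projection problem. \textit{J.\ Funct.\ Anal.}\ \textbf{60} (1985), 56--79.

\bibitem[GH]{GH} \textsc{M.\ K.\ Goh} and \textsc{H.\ Hatami}, Block complexity and idempotent Schur multipliers. arXiv:2506.21752.

\bibitem[IS]{IS} \textsc{M.\ Ilie} and \textsc{N.\ Spronk}, Completely bounded homomorphisms of the Fourier algebras. \textit{J.\ Funct.\ Anal.}\ \textbf{225} (2005), 480--499.

\bibitem[Kau]{Kau} \textsc{W.\ Kaup}, Contractive projections on Jordan $C^\ast$-algebras and generalizations. \textit{Math.\ Scand.}\ \textbf{54} (1984), 95--100.

\bibitem[Liv]{Liv} \textsc{L.\ Livshits}, A note on $0$-$1$ Schur multipliers. \textit{Linear Algebra Appl.}\ \textbf{222} (1995), 15--22.

\bibitem[MP]{MP} \textsc{J.\ Mudge} and \textsc{H.\ L.\ Pham}, Idempotents with small norms. \textit{J.\ Funct.\ Anal.}\ \textbf{270} (2016), 4597--4603.

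\bibitem[RR]{RR} \textsc{\'E.\ Ricard} and \textsc{J.\ Roydor}, Almost contractive maps between $C^\ast$-algebras with applications to Fourier algebras. \textit{J.\ Funct.\ Anal.}\ \textbf{275} (2018).

\bibitem[Sta]{Sta} \textsc{A.-M.\ P.\ Stan}, On idempotents of completely bounded multipliers of the Fourier algebra $A(G)$. \textit{Indiana Univ.\ Math.\ J.}\ \textbf{58} (2009), 523--535.

\end{thebibliography}
\end{document}
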